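\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{Question}{\sf Question}
\numberwithin{equation}{section}

\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\bD{{\mathbb D}}
\def\bZ{{\mathbb Z}}
\def\pt{\partial}
\def\Om{\Omega}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Hol{\operatorname{Hol}}
\renewcommand{\phi}{\varphi}
\newcommand{\claim}[1]{\medskip\noindent\underline{Claim #1:}}

\begin{document}

\title[Resolvents and generators of composition semigroups]{On resolvents and generators\\ of semigroups of composition operators}
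\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B33 (primary), 47D06, 47A10, 32D05 (secondary)}
\keywords{Semigroups of composition operators, holomorphic flows, resolvent growth}

\begin{abstract}
Gallardo-Guti\'errez and Yakubovich proved that, on a wide class of Banach spaces of analytic functions in the disc, a $C_0$-semigroup with generator $Af=Gf'$ consists of composition operators. We show that no semigroup has to be assumed: $G$ generates a holomorphic flow as soon as the resolvent of $A$ grows subexponentially in the sectors of the right half-plane, and this growth rate is optimal. The result holds for operators $Gf'+gf$, for a larger class of spaces, on arbitrary plane domains, and on bounded domains in $\bC^n$ with continuous boundary. For an arbitrary infinite-dimensional space on a plane domain, we prove that every $C_0$-semigroup with such a generator, $G\not\equiv0$, becomes a semigroup of translations or dilations after a change of variable and analytic continuation.
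\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\bC$ be a domain and let $\cB$ be a Banach space that is continuously embedded in the space $\Hol(\Om)$ of holomorphic functions on $\Om$. A \emph{holomorphic flow} in $\Om$ is a family $\{\phi_t\}_{t\ge0}$ of holomorphic self-maps of $\Om$, continuous in $t$, such that $\phi_0(z)=z$ and $\phi_{t+s}=\phi_t\circ\phi_s$. Berkson and Porta \cite{BP} showed that every flow solves an equation $\pt_t\phi_t=G(\phi_t)$ with $G\in\Hol(\Om)$; one then says that $G$ \emph{generates} the flow. If the operators $f\mapsto f\circ\phi_t$ form a $C_0$-semigroup on $\cB$, its generator acts by $f\mapsto Gf'$. Weighted composition semigroups lead in the same way to the expressions $Gf'+gf$.

The converse problem is to decide whether a semigroup with such a generator must come from a flow. Avicou, Chalendar and Partington \cite{ACP} solved it for quasicontractive semigroups on the Hardy space $H^2$ and the Dirichlet space $\cD$ of the unit disc $\bD$. Gallardo-Guti\'errez and Yakubovich \cite{GY} removed quasicontractivity and treated all spaces that satisfy
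\begin{equation}\tag{$\star$}
\cO(\overline\bD)\hookrightarrow\cB\hookrightarrow\Hol(\bD),
\end{equation}
where $\cO(\overline\bD)$ consists of the functions holomorphic near $\overline\bD$.

\begin{thmA}[\cite{GY}]
Assume $(\star)$. If the operator $Af=Gf'$, with domain $\{f\in\cB: Gf'\in\cB\}$, generates a $C_0$-semigroup on $\cB$, then this is a semigroup of composition operators.
\end{thmA}

Arendt and Chalendar \cite{AC} reached the same conclusion on more general domains under either of two other hypotheses. One is an evaluation condition. The other combines maximality of the domain with a density condition. They also showed that the conclusion can fail if nothing is assumed about $\cB$. The weighted case was treated by Gallardo-Guti\'errez, Siskakis and Yakubovich \cite{GSY} under $(\star)$, and by Bernard \cite{Be} under the evaluation condition. Kruse \cite{Kr} replaced strong continuity by continuity in the mixed topology, again under $(\star)$.

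All these results start from a semigroup, and all of them restrict the space. This leaves two questions. How much of the generation hypothesis is needed? And what do the semigroups look like when $\cB$ is arbitrary?

Our main result answers the first question. It suffices that, in each sector $|\arg\lambda|\le\theta<\pi/2$, the resolvent of $A$ exists for large $\lambda$ and has norm $e^{o(|\lambda|)}$. More precisely, the exponential type of the resolvent is at least a geometric quantity $d(G)$, which vanishes exactly when $G$ generates a flow. The constant in this inequality is the best possible. Even on $H^2$, the bound $e^{o(|\lambda|)}$ cannot be relaxed to $e^{\eps|\lambda|}$ for any $\eps>0$, and no direction in the half-plane can be left out. Our hypothesis on the space is weaker than $(\star)$ and involves no density condition.

The second question is answered by Theorem~\ref{thm-model}. On any infinite-dimensional $\cB$, and for $G\not\equiv0$, the semigroup is the pull-back of a semigroup of translations or dilations of a plane domain. So every counterexample to the conclusion of Theorem~A on such a space comes, like the one in \cite{AC}, from a flow on another domain.

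Section~\ref{S2} contains the Main Theorem and its proof. Arbitrary spaces are studied in Section~\ref{S3}, and several variables in Section~\ref{S4}. In Section~\ref{S5} we show that the hypotheses are sharp and pose a question.

\section{Resolvents on spaces of analytic functions}\label{S2}

Fix $G,g\in\Hol(\Om)$ and put $Lf=Gf'+gf$. A \emph{realization} of $L$ is a closed operator $A$ on $\cB$ such that $Af=Lf$ for $f\in\cD(A)$. Its domain need be neither dense nor maximal. We write $R(\lambda)=(\lambda-A)^{-1}$.

Let $\kappa(A)$ be the infimum of the numbers $k>0$ with the following property: for every $\theta\in(0,\pi/2)$ there is $r>0$ such that
\begin{equation}\label{type}
\lambda\in\rho(A)\quad\text{and}\quad\|R(\lambda)\|\le e^{k|\lambda|}
\qquad\text{whenever }|\arg\lambda|\le\theta,\ |\lambda|\ge r.
\end{equation}
If there is no such $k$, we put $\kappa(A)=\infty$. The condition $\kappa(A)=0$ is the one that appears in \=Ouchi's theory \cite{Ou} of hyperfunction solutions of the abstract Cauchy problem. It holds whenever the resolvent is polynomially bounded in a right half-plane, and so for generators of $C_0$-semigroups and of exponentially bounded integrated semigroups (see \cite{ABHN}).

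We say that $A$ \emph{weakly generates} a family of operators $\{T_t\}_{t\ge0}$ on $\cB$ if the functions $t\mapsto T_tf(z)$ are continuous and there are $M,\omega_0$ such that $\|T_t\|\le Me^{\omega_0t}$ and, for $\Re\lambda>\omega_0$,
\begin{equation}\label{laplace}
\|R(\lambda)\|\le\frac M{\Re\lambda-\omega_0},\qquad
R(\lambda)f(z)=\int_0^\infty e^{-\lambda t}\,T_tf(z)\,dt .
\end{equation}
In this case $\kappa(A)=0$. The definition covers $C_0$-semigroups, and also semigroups that are bi-continuous for the compact-open topology \cite{Ku,Kr}.

For $z\in\Om$, let $w\mapsto\phi_w(z)\in\Om$ be the solution of
\[
\pt_w\phi_w(z)=G(\phi_w(z)),\qquad \phi_0(z)=z.
\]
It is holomorphic for small complex $w$, and we continue it along the real and imaginary axes as far as possible. Let $[0,\tau(z))$ be its interval of existence for real $w\ge0$, and put
\[
d(G)=\sup\{s>0:\ \text{for some $z$, }\tau(z)<\infty\text{ and }\phi_{iy}(z)\text{ exists for }|y|\le s\},
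\]
with $\sup\emptyset=0$. Thus $d(G)=0$ if and only if $G$ generates a holomorphic flow. For $f\in\Hol(\Om)$ we write
\[
m_w(z)=\exp\int_0^wg(\phi_\zeta(z))\,d\zeta,\qquad
\widehat f(w,z)=m_w(z)\,f(\phi_w(z)).
\]
By the chain rule, $\pt_w\widehat f=\widehat{Lf}$. Hence, if $f\in\cB$ and $u=R(\lambda)f$, then
\begin{equation}\label{ode}
\pt_w\big(e^{-\lambda w}\,\widehat u(w,z)\big)=-e^{-\lambda w}\,\widehat f(w,z).
\end{equation}

Our hypothesis on the space says that $\cB$ sees the coordinate $z$ and does not live on a larger domain. Here $\widehat\bC$ is the Riemann sphere.

\medskip
\begin{enumerate}
\item[(M)] There is $f_0\in\cB\setminus\{0\}$ with $zf_0\in\cB$. Moreover, there is no disc $D\subset\widehat\bC$, $D\not\subset\Om$, with a nonempty open set $V\subset D\cap\Om$, such that all quotients $f/f_0$, $f\in\cB$, extend meromorphically from $V$ to $D$.
\end{enumerate}
\medskip

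Condition $(\star)$ implies (M) with $f_0=1$. Indeed, a disc $D\not\subset\bD$ contains a point $a$ with $1<|a|<\infty$, and $\exp(1/(z-a))\in\cB$. In the disc, (M) also holds as soon as $\cB$ contains $1$, $z$ and one function with the unit circle as natural boundary.

\begin{mainthm}
Let $\Om\subset\bC$ be a domain, let $\cB$ satisfy {\rm(M)}, and let $A$ be a realization of $Lf=Gf'+gf$ on $\cB$. Then
\[
d(G)\le\kappa(A).
\]
In particular, if $\kappa(A)=0$, then $G$ generates a holomorphic flow $\{\phi_t\}$ in $\Om$. If $A$ generates a $C_0$-semigroup $\{T_t\}$, or only weakly generates $\{T_t\}$, then
\begin{equation}\label{concl}
T_tf=m_t\cdot(f\circ\phi_t)\quad(t\ge0),\qquad \cD(A)=\{f\in\cB: Lf\in\cB\}.
\end{equation}
\end{mainthm}

We need two lemmas, neither of which uses (M). In \cite{GY} and \cite{AC}, functions are continued along the trajectories by means of the semigroup. The first lemma does this with the resolvent alone. It rests on the classical device, due to Borel and P\'olya, of rotating the ray in a Laplace integral.

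\begin{lem}\label{lem-cont}
Let $\kappa(A)<k<s$ and $z\in\Om$. Suppose that $\phi_w(z)$ is defined for $w$ in the rectangle $Q=\{|\Re w|<\delta,\ |\Im w|<s+\delta\}$. Then, for every $f\in\cB$, the function $\widehat f(\cdot,z)$ continues holomorphically to the half-strip
\[
\Pi=\{\Re w>-\delta,\ |\Im w|<s-k\}.
\]
\end{lem}

\begin{proof}
Fix $\theta<\pi/2$ with $s\sin\theta>k$, and take $r$ as in \eqref{type}. Put
\[
F=\widehat f(\cdot,z),\qquad U_\pm(\lambda)=\widehat{R(\lambda)f}(\mp is,z).
\]
On the set $|\arg\lambda|\le\theta$, $|\lambda|\ge r$, the functions $U_\pm$ are holomorphic and satisfy $|U_\pm(\lambda)|\le Ce^{k|\lambda|}$. By \eqref{ode},
\[
\int_{-is}^{is}e^{-\lambda\zeta}F(\zeta)\,d\zeta=e^{i\lambda s}U_+(\lambda)-e^{-i\lambda s}U_-(\lambda).
\]
Let $w=x+iy$ with $x<-k/\cos\theta$ and $|y|<s$. Multiplying by $e^{\lambda w}$ and integrating over $\lambda\in[r,\infty)$, we obtain
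\begin{equation}\label{KJ}
K(w)=J_+(w)-J_-(w),
\end{equation}
where
\[
K(w)=\int_{-is}^{is}\frac{e^{r(w-\zeta)}}{\zeta-w}F(\zeta)\,d\zeta,\qquad
J_\pm(w)=\int_r^\infty e^{\lambda(w\pm is)}U_\pm(\lambda)\,d\lambda .
\]

If $\arg\lambda=\pm\vartheta$ with $0\le\vartheta\le\theta$, then
\begin{equation}\label{expo}
\Re\big(\lambda(w\pm is)\big)=|\lambda|\,\big(x\cos\vartheta-(s\pm y)\sin\vartheta\big).
\end{equation}
For our $w$ this is at most $|\lambda|\,x\cos\theta$, and $x\cos\theta<-k$. By Cauchy's theorem, we may therefore replace the path in $J_\pm$ by the circular arc from $r$ to $re^{\pm i\theta}$, followed by the ray $\arg\lambda=\pm\theta$. By \eqref{expo} with $\vartheta=\theta$, both new integrals are holomorphic in the convex wedge
\[
\Delta_\theta=\{x+iy:\ x\cos\theta+|y|\sin\theta<s\sin\theta-k\}.
\]
Since $K$ is holomorphic off the segment $[-is,is]$, identity \eqref{KJ} holds in $\Delta_\theta\cap\{x<0\}$.

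Now push the path of integration in $K$ to the right, inside $Q$. This continues $K$ from the left half-plane across the segment. By the residue theorem, the continuation equals $K+2\pi iF$ for $0<x<\delta$, $|y|<s$. Hence
\[
F=\frac1{2\pi i}\,(J_+-J_--K)\qquad\text{in }\Delta_\theta\cap\{0<x<\delta\}.
\]
The right-hand side is holomorphic in the whole triangle $\Delta_\theta\cap\{x>0\}$. As $\theta$ increases to $\pi/2$, these triangles increase to $\{x>0,\ |y|<s-k\}$. The continuations agree by the identity theorem.
\end{proof}

The second lemma is a version, for weak generation, of an argument from \cite{GY,AC}.

\begin{lem}\label{lem-id}
If $G$ generates a holomorphic flow and $A$ weakly generates $\{T_t\}$, then \eqref{concl} holds.
\end{lem}

\begin{proof}
Let $f\in\cB$, $b>0$ and $\lambda>\omega_0$. Integrating \eqref{ode} over $[0,b]$ gives
\[
R(\lambda)f(z)=\int_0^be^{-\lambda t}\widehat f(t,z)\,dt+e^{-\lambda b}m_b(z)\,(R(\lambda)f)(\phi_b(z)).
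\]
By \eqref{laplace}, the last term is the Laplace transform of a function supported in $[b,\infty)$. Uniqueness of the Laplace transform yields $T_tf(z)=\widehat f(t,z)$ for $t<b$, and $b$ is arbitrary. If also $Lf\in\cB$, then
\[
R(\lambda)(\lambda f-Lf)(z)=-\int_0^\infty\pt_t\big(e^{-\lambda t}\widehat f(t,z)\big)\,dt=f(z),
\]
so $f\in\cD(A)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $s>\kappa(A)$, and suppose that $\phi_{iy}(z_0)$ exists for $|y|\le s$. We must show that $\tau(z_0)=\infty$, and we may assume that $G(z_0)\ne0$.

The solution $\phi_w(z_0)$ is holomorphic in a neighborhood of $[-is,is]$. By Lemma~\ref{lem-cont}, all functions $\widehat f(\cdot,z_0)$, $f\in\cB$, continue to a common half-strip $\Pi\supset[0,\infty)$. Since $w\mapsto\phi_w(z_0)$ is not constant, $\widehat{f_0}(\cdot,z_0)\not\equiv0$. So we can define meromorphic functions on $\Pi$ by
\[
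\Phi_f=\widehat f(\cdot,z_0)\big/\widehat{f_0}(\cdot,z_0),\qquad q=\Phi_{zf_0}.
\]
Near $0$ we have $q(w)=\phi_w(z_0)$. Let $W$ be the component of $q^{-1}(\Om)$ that contains $0$. By the identity theorem,
\begin{equation}\label{onW}
q'=G\circ q\quad\text{and}\quad\Phi_f=(f/f_0)\circ q\qquad\text{in }W.
\end{equation}

\claim{1} The map $q:\Pi\to\widehat\bC$ is not locally injective at any point $w_0\in\Pi\cap\pt W$.

\smallskip
We invert $q$ locally, as in \cite[Section 4]{AC}. Since $W$ is a component of $q^{-1}(\Om)$, we have $q(w_0)\notin\Om$. Suppose that $q$ maps a neighborhood $O$ of $w_0$ conformally onto a disc $D$. Then $D\not\subset\Om$. By \eqref{onW}, each function $\Phi_f\circ(q|_O)^{-1}$ is meromorphic in $D$ and equals $f/f_0$ on the nonempty open set $V=q(O\cap W)$. This contradicts (M).

\claim{2} $W=\Pi$.

\smallskip
Otherwise there is a point $w_0\in\Pi\cap\pt W$. By Claim~1, the set $\Pi\cap\pt W$ is discrete. A small punctured disc about $w_0$ thus meets $W$ but not $\pt W$, so it lies in $W$. Let $N\ge2$ be the local degree of $q$ at $w_0$. There is a conformal germ $\sigma$ with $\sigma(w_0)=w_0$, $\sigma'(w_0)=e^{2\pi i/N}$ and $q\circ\sigma=q$. In a punctured neighborhood of $w_0$, \eqref{onW} gives
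\[
q'=(q'\circ\sigma)\,\sigma'=(G\circ q\circ\sigma)\,\sigma'=(G\circ q)\,\sigma'=q'\sigma'.
\]
Hence $\sigma'\equiv1$, a contradiction.

\medskip
By Claim~2 and \eqref{onW}, $q$ is a solution of $q'=G(q)$ on $[0,\infty)$, with values in $\Om$ and $q(0)=z_0$. So $\tau(z_0)=\infty$, and we have proved that $d(G)\le\kappa(A)$. The last assertion follows from Lemma~\ref{lem-id}.
\end{proof}

On the classical spaces, the growth condition turns out to be a generation criterion.

\begin{cor}\label{cor}
Let $\cB$ be the Hardy space $H^p$ or the Bergman space $A^p$, $1\le p<\infty$, or the Dirichlet space $\cD$. A realization $A$ of $f\mapsto Gf'$ generates a $C_0$-semigroup of composition operators if and only if $\kappa(A)=0$.
\end{cor}

\begin{proof}
Only the sufficiency needs proof. If $\kappa(A)=0$, then $G$ generates a flow. On these spaces every flow induces a $C_0$-semigroup, whose generator is the realization $A_{\max}$ with maximal domain \cite{BP,Sis}. Since $A\subset A_{\max}$ and the two resolvent sets intersect, $A=A_{\max}$.
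\end{proof}

On $H^2$ and $\cD$ these semigroups are quasicontractive \cite{ACP}. There, subexponential growth of the resolvent therefore improves by itself to the estimate $\|R(\lambda)\|\le(\Re\lambda-\omega_0)^{-1}$ in a half-plane.

\begin{rem}
Let $g=0$. We check that both theorems of \cite{AC} are covered, with $\kappa(A)=0$ in place of generation.

(a) Since $\widehat1\equiv1$, the proof above works with $f_0=1$ even if $1\notin\cB$, and then $q$ and $\Phi_f$ are holomorphic. So (M) may be replaced by the following condition: $z\in\cB$, and the functions in $\cB$ do not all extend holomorphically from a nonempty open set $V\subset D\cap\Om$ to a disc $D\subset\bC$, $D\not\subset\Om$.

In \cite[Section 4]{AC} it is assumed, among other things, that $z\in\cB$ and that for each $\zeta\in\pt\Om$ and all small discs $D_\zeta$ about $\zeta$, the functions that extend to $\Om\cup D_\zeta$ form a dense proper subspace of $\cB$. This implies our condition. Indeed, an extension operator $E:\cB\to\Hol(D)$ would be continuous by the closed graph theorem. Take $\zeta\in D$ on the boundary of a component of $D\cap\Om$ that meets $V$, and take $D_\zeta\subset D$. Then $Ef=f$ on $\Om\cap D_\zeta$ for $f$ in the dense subspace. By continuity this holds for all $f$, so the subspace is not proper.

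(b) The evaluation condition of \cite[Section 3]{AC} says that along any sequence tending to a point of $\pt\Om\cup\{\infty\}$, some $f\in\cB$ has no finite limit. If $\kappa(A)=0$ and $\tau(z)<\infty$, Lemma~\ref{lem-cont} shows that $f(\phi_t(z))$ converges as $t\uparrow\tau(z)$ for every $f\in\cB$. So this condition also forces $G$ to generate a flow.
\end{rem}

\section{Semigroups on arbitrary spaces of analytic functions}\label{S3}

We now drop (M). The model below is that of Koenigs (see \cite{BCD}). The difference is that no flow in $\Om$ is available, so the map $H$ need not be injective or onto, and the model domain has to be produced by continuing the functions in $\cB$. We exclude the case $G\equiv0$, where Lemma~\ref{lem-id} applies directly.

\begin{thm}\label{thm-model}
Let $\Om\subset\bC$ be any domain and $\cB\hookrightarrow\Hol(\Om)$ any infinite-dimensional Banach space. Let $A$ be a realization of $Gf'+gf$ with $G\not\equiv0$ and $\kappa(A)=0$. Then there exist
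\begin{itemize}
\item a domain $Y\subset\bC$ and a holomorphic flow in $Y$ of the form $\psi_t(\xi)=\xi+t$ or $\psi_t(\xi)=e^{ct}\xi$, with generator $\widetilde G(\xi)=1$ or $\widetilde G(\xi)=c\xi$, respectively;
\item a nonconstant holomorphic map $H:\Om\to Y$, a function $\alpha\in\Hol(\Om)$ and a constant $\beta\in\bC$,
\end{itemize}
such that each $f\in\cB$ can be written as
\[
f=\alpha\cdot(\widetilde f\circ H)
\]
with a unique $\widetilde f\in\Hol(Y)$, and $\widetilde{Af}=\widetilde G\widetilde f\,'+\beta\widetilde f$ for $f\in\cD(A)$. If $A$ generates a $C_0$-semigroup $\{T_t\}$, or weakly generates $\{T_t\}$, then
\[
\widetilde{T_tf}=e^{\beta t}\,\widetilde f\circ\psi_t\qquad(f\in\cB,\ t\ge0).
\]
If $g=0$, one can take $\alpha=1$ and $\beta=0$.
\end{thm}

\begin{proof}
Let $\Om_0=\{z\in\Om: G(z)\ne0\}$, and let $\nu:X\to\Om_0$ be the universal covering. Choose functions $h$ and $a$, holomorphic on $X$, with $a$ zero-free and
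\[
dh=\nu^*(dz/G),\qquad da/a=-\nu^*(g\,dz/G).
\]
If $g=0$, take $a=1$. The map $h$ is locally biholomorphic, so $Z=h(X)+[0,\infty)$ is a domain.

\claim{1} For each $f\in\cB$ there is a unique $F\in\Hol(Z)$ with $f\circ\nu=a\cdot(F\circ h)$.

\smallskip
Uniqueness is clear. For $p\in X$, let $F_p$ be the germ at $h(p)$ of $((f\circ\nu)/a)\circ h^{-1}$, where $h^{-1}$ is the local inverse at $p$. By the choice of $h$ and $a$,
\[
F_p(h(p)+w)=\widehat f(w,\nu(p))/a(p).
\]
Since $\kappa(A)=0$, Lemma~\ref{lem-cont} applies with arbitrarily small $s$. Hence $p$ has a neighborhood $X_p$, mapped bijectively by $h$ onto an open square $Q_p$ with horizontal and vertical sides, such that $F_p$ continues to the half-strip $\Pi_p=Q_p+[0,\infty)$. These half-strips cover $Z$. We must show that $F_p=F_{p'}$ on $\Pi_p\cap\Pi_{p'}$. This set is convex, so the equality holds when $X_p\cap X_{p'}\ne\emptyset$.

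In general, choose a chain $p=p_0,\dots,p_N=p'$ with $X_{p_j}\cap X_{p_{j+1}}\ne\emptyset$. For large $x_0$, the part of $\Pi_{p_j}$ where $\Re w>x_0$ has the form $S_j=(x_0,\infty)+iI_j$, and consecutive intervals $I_j$ intersect. Suppose that $F_{p_0},\dots,F_{p_j}$ define a single function on $S_0\cup\dots\cup S_j$. This union is a half-strip, so its intersection with $S_{j+1}$ is connected. The intersection contains $S_j\cap S_{j+1}\neq\emptyset$, where our function equals $F_{p_{j+1}}$. Hence $F_{p_0},\dots,F_{p_{j+1}}$ also define a single function. By induction, $F_p=F_{p'}$ on $S_0\cap S_N$, and therefore on $\Pi_p\cap\Pi_{p'}$. This proves Claim~1.

\medskip
For each covering transformation $\sigma$ there are constants $\omega_\sigma$, $\chi_\sigma$ such that $h\circ\sigma=h+\omega_\sigma$ and $a\circ\sigma=a/\chi_\sigma$. It follows that $Z+\omega_\sigma=Z$ and, for every $f\in\cB$,
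\begin{equation}\label{quasi}
F(w+\omega_\sigma)=\chi_\sigma F(w),\qquad w\in Z.
\end{equation}
In particular, $\chi_\sigma$ depends only on $\omega_\sigma$. Let $P$ be the additive group formed by the $\omega_\sigma$.

\claim{2} Either $P=\{0\}$, or $P=\omega\bZ$ for some $\omega\ne0$.

\smallskip
Two linearly independent functions in $\cB$ give a nonconstant $P$-periodic meromorphic function $F_1/F_2$ on $Z$. So $P$ is discrete. Suppose it has rank two. The interval $\Im Z$ is invariant under a nonzero translation, so it equals $\bR$. By compactness, for each $b>0$ the domain $Z$ contains a half-strip $\{\Re w>x_0,\ |\Im w|\le b\}$. For large $b$ this half-strip contains a period parallelogram, and hence $Z=\bC$.

If $f\ne0$, then $F'/F$ is elliptic by \eqref{quasi}. Its residues in a period parallelogram add up to zero, so $F$ has no zeros. This is absurd, because some nontrivial linear combination of $F_1$ and $F_2$ vanishes at the origin. This proves Claim~2.

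\medskip
We treat the two cases separately. In both we use the fact that, by Baire's theorem, $\cB$ is not spanned by a countable set.

\smallskip
\emph{The case $P=\{0\}$.} Here $h$ and $a$ descend to $\Om_0$. Suppose that $G(z_1)=0$. Since $h'=1/G$, the function $h$ has a pole at $z_1$. Then $Z$ contains a punctured neighborhood of $\infty$, and so $Z=\bC$. Fix $f_1\in\cB\setminus\{0\}$. For every $f\in\cB$, the function $(F/F_1)\circ h=f/f_1$ has a limit in $\widehat\bC$ at $z_1$. So $F/F_1$ has a limit at $\infty$. Thus it is rational, and its finite poles are among the zeros of $F_1$. The space of such rational functions is spanned by a countable set, a contradiction.

Hence $\Om_0=\Om$. We take $Y=Z$, $H=h$, $\alpha=a$, $\beta=0$, $\widetilde f=F$ and $\psi_t(\xi)=\xi+t$.

\smallskip
\emph{The case $P=\omega\bZ$.} Put $c=2\pi i/\omega$. Choose $\beta$ such that $F(w+\omega)=e^{\beta\omega}F(w)$ for all $f\in\cB$, with $\beta=0$ if $g=0$. Then $H=e^{ch}$ and $\alpha=ae^{\beta h}$ descend to zero-free functions on $\Om_0$, and
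\begin{equation}\label{Halpha}
GH'=cH,\qquad G\alpha'=(\beta-g)\alpha .
\end{equation}
Moreover, $F(w)=e^{\beta w}\widetilde f(e^{cw})$, where $\widetilde f$ is holomorphic in the domain $Y_0=\{e^{cw}:w\in Z\}$. Thus $f=\alpha\cdot(\widetilde f\circ H)$ in $\Om_0$, and $Y_0$ is invariant under $\psi_t(\xi)=e^{ct}\xi$ for $t\ge0$. If $G$ has no zeros, we take $Y=Y_0$.

Now let $G(z_1)=0$. Suppose that $H$ has an essential singularity at $z_1$. By Picard's theorem it takes every nonzero value on a sequence tending to $z_1$. Then each meromorphic function $f_1/f_2=(\widetilde f_1/\widetilde f_2)\circ H$ is constant, which is impossible. So $H$ is meromorphic at $z_1$. By \eqref{Halpha}, $H(z_1)\in\{0,\infty\}$ and the zero of $G$ is simple. Then $\alpha'/\alpha$ has at most a simple pole at $z_1$, so $\alpha$ is meromorphic there as well. It follows that $Y_0$ contains a punctured neighborhood of $H(z_1)$. Since $\widetilde f\circ H=f/\alpha$, each $\widetilde f$ has at most a pole at $H(z_1)$, of order bounded independently of $f$.

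The values $0$ and $\infty$ cannot both be taken by $H$ at zeros of $G$. If they were, we would have $Y_0=\bC\setminus\{0\}$. This follows from the invariance under $\psi_t$ when $\Re c\ne0$, and from rotation invariance and connectedness when $\Re c=0$. All the $\widetilde f$ would then be Laurent polynomials, again a contradiction. Replacing $\omega$ by $-\omega$ if necessary, we may assume that $H$ vanishes at all zeros of $G$. We take $Y=Y_0\cup\{0\}$.

If $g=0$, then $\alpha=1$ and all $\widetilde f$ are holomorphic at $0$. Otherwise, let $n\in\bZ$ be the least order at $0$ of the nonzero functions $\widetilde f$. Replace $\beta$ by $\beta+nc$, which replaces $\alpha$ by $\alpha H^n$ and $\widetilde f$ by $\xi^{-n}\widetilde f$. Now all $\widetilde f$ belong to $\Hol(Y)$, and one of them does not vanish at $0$. The formula $\alpha=f/(\widetilde f\circ H)$ for this function shows that $\alpha\in\Hol(\Om)$.

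\smallskip
In both cases $GH'=\widetilde G\circ H$ and $L\alpha=\beta\alpha$, which gives the formula for $\widetilde{Af}$. The injective map $f\mapsto\widetilde f$ from $\cB$ to $\Hol(Y)$ is continuous by the closed graph theorem. We transfer the norm, $A$ and $T_t$ to its image. The function $t\mapsto\widetilde{T_tf}(\xi)$ is continuous and satisfies \eqref{laplace} for $\xi$ in the open set $H(\Om_0)$. By Vitali's theorem and the identity theorem, the same is true for all $\xi\in Y$. It remains to apply Lemma~\ref{lem-id} in $Y$.
\end{proof}

\section{Semigroups in several variables}\label{S4}

In this section $\Om$ is a domain in $\bC^n$, the map $G:\Om\to\bC^n$ and the function $g$ are holomorphic, and $Lf=\sum_jG_j\,\pt f/\pt z_j+gf$. The definitions of $\kappa(A)$, $d(G)$ and $\widehat f$, and Lemmas~\ref{lem-cont} and~\ref{lem-id} with their proofs, carry over unchanged.

We call $\Om$ the \emph{domain of existence} of $\cB$ if there is no ball $D\not\subset\Om$, with a nonempty open set $V\subset D\cap\Om$, such that all $f\in\cB$ extend holomorphically from $V$ to $D$. The boundary is \emph{continuous} if $\Om$ is locally the region above the graph of a continuous function. In that case each $\zeta\in\pt\Om$ has a neighborhood $U$ and a vector $v$ such that
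\begin{equation}\label{segment}
(\overline\Om\cap U)+\eps v\subset\Om\qquad\text{for all small }\eps>0.
\end{equation}

\begin{thm}\label{thm-scv}
Let $\Om\subset\bC^n$ be a bounded domain with continuous boundary. Suppose that $\cB$ contains $1,z_1,\dots,z_n$ and that $\Om$ is its domain of existence. Then all conclusions of the Main Theorem hold for every realization $A$ of $L$.
\end{thm}

\begin{proof}
Let $\kappa(A)<k<s$, and suppose that $\phi_{iy}(z^0)$ exists for $|y|\le s$. As before, it suffices to show that $\tau(z^0)=\infty$. Choose a rectangle $Q$ as in Lemma~\ref{lem-cont} and a ball $B$ about $z^0$ such that $\phi_w(z)$ is defined on $Q\times B$. The estimates in the proof of that lemma are locally uniform in $z\in B$. So every $\widehat f$ continues to a holomorphic function on $\Pi\times B$.

Put $\mu=\widehat1$ and $\Psi=(\widehat{z_1},\dots,\widehat{z_n})/\mu$, so that $\Psi(w,z)=\phi_w(z)$ for small $w$. The function $\mu^{2n+1}\det D_z\Psi$ is holomorphic on $\Pi\times B$ and equals $1$ for $w=0$. Let $N$ be the set where it does not vanish. Then $N$ is connected and dense, $\mu\ne0$ on $N$, and $(w,z^0)\in N$ for all $w$ outside a discrete subset of $\Pi$.

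\claim{1} $\Psi(N)\subset\Om$.

\smallskip
Let $W$ be the component of $N\cap\Psi^{-1}(\Om)$ that contains $(0,z^0)$. By the identity theorem, $\widehat f=\mu\cdot(f\circ\Psi)$ and $\pt_w\Psi=G\circ\Psi$ in $W$. Suppose that $p\in N\cap\pt W$. Then $\Psi(p)\notin\Om$. The map $\Theta(w,z)=(w,\Psi(w,z))$ sends a neighborhood $O\subset N$ of $p$ biholomorphically onto the product of a disc and a ball $D$ centered at $\Psi(p)$. Take $(w',z')\in O\cap W$. For each $f\in\cB$, the function
\[
\eta\mapsto(\widehat f/\mu)\big(\Theta^{-1}(w',\eta)\big)
\]
is holomorphic in $D$ and equals $f$ near $\Psi(w',z')$. This contradicts the hypothesis, so $W=N$.

\medskip
Since $\Om$ is bounded, Riemann's extension theorem shows that $\Psi$ is holomorphic on $\Pi\times B$. Hence $q=\Psi(\cdot,z^0)$ is a holomorphic map from $\Pi$ to $\overline\Om$. Outside a discrete set, it takes values in $\Om$ and satisfies $q'=G(q)$.

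\claim{2} $q(\Pi)\subset\Om$.

\smallskip
We use the argument of Cartan and Thullen. Suppose that $\zeta=q(w_1)\in\pt\Om$, and take $U$, $v$ as in \eqref{segment}. Choose a closed disc $\Delta\subset\Pi$ about $w_1$ with $q(\Delta)\subset U$ and $q(\pt\Delta)\subset\Om$. For small $\eps>0$ we have $q(\Delta)+\eps v\subset\Om$, and $q(\pt\Delta)+\eps v$ lies in a fixed compact set $K\subset\Om$. By the maximum principle and Cauchy's estimates, for every $f\in\cB$ and every multi-index $\gamma$,
\[
|\pt^\gamma f(\zeta+\eps v)|\le\max_K|\pt^\gamma f|\le C_f\,\gamma!\,\varrho^{-|\gamma|},
\]
where $\varrho>0$ depends only on $K$ and $\Om$. So the Taylor series of every $f\in\cB$ at $\zeta+\eps v$ converges in the ball of radius $\varrho$. For small $\eps$ this ball contains $\zeta$, a contradiction.

\medskip
By continuity, $q'=G(q)$ on all of $\Pi$. Since $q(0)=z^0$, we get $\tau(z^0)=\infty$.
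\end{proof}

\section{On the sharpness of the hypotheses:\\ Remarks and Questions}\label{S5}

We begin with the resolvent condition. In the next statement $g=0$ and $A$ has maximal domain.

\begin{prop}\label{prop-sharp}
\begin{itemize}
\item[(i)] For each $\eps>0$ there is an entire function $G$ that generates no flow in $\bD$ and such that, on every $H^p$ with $1\le p\le\infty$,
\[
\lambda\in\rho(A)\quad\text{and}\quad\|R(\lambda)\|\le\frac{e^2}{\Re\lambda}\,e^{\eps|\lambda|}\qquad\text{whenever }\Re\lambda>0.
\]
\item[(ii)] For each $\ell>0$ there is $G\in\Hol(\bD)$ with $d(G)=\kappa(A)=\ell$ on $H^\infty$.
\item[(iii)] For each $\theta_0\in(-\pi/2,\pi/2)$ there is a function $G$ that generates no flow in $\bD$ and such that, on $H^2$, the norm $\|\lambda R(\lambda)\|$ is bounded outside every open sector containing the ray $\arg\lambda=\theta_0$.
\end{itemize}
\end{prop}

\begin{proof}
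(i) Let $G(z)=-ze^{-2z}$. At $z=i$ we have $\Re(\bar zG(z))=-\cos2>0$, so trajectories starting near $i$ leave $\bD$ in finite time. Put $b(z)=\int_0^z(e^{2\zeta}-1)\zeta^{-1}d\zeta$. For $\Re\lambda>0$, the equation $\lambda u-Gu'=f$ is equivalent to
\[
\big(z^\lambda e^{\lambda b}u\big)'=z^{\lambda-1}e^{\lambda b}e^{2z}f.
\]
Its only solution holomorphic in $\bD$ is
\[
u(z)=\int_0^1t^{\lambda-1}e^{\lambda(b(tz)-b(z))}e^{2tz}f(tz)\,dt .
\]
Dilations are contractions on $H^p$, so
\[
\|R(\lambda)\|\le e^2(\Re\lambda)^{-1}\exp\big(2|\lambda|\sup\nolimits_\bD|b|\big).
\]
Replacing $G$ by $NG$ replaces $R(\lambda)$ by $N^{-1}R(\lambda/N)$. It remains to take $N$ large.

(ii) The space $H^\infty$ and both quantities are conformally invariant. So we may work with $G=1$ in the simply connected domain
\[
\Om=\{\Im z<0\}\cup\{\Re z<0,\ \Im z<\ell\}.
\]
For $0<y<\ell$ we have $\tau(-1+iy)=1$, and the vertical trajectory through $-1+iy$ exists for all times of modulus less than $\ell-y$. Hence $d(G)\ge\ell$. For $\Re\lambda>0$ and $f\in H^\infty(\Om)$, integration by parts shows that
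\[
u(z)=-i\int_0^\ell e^{i\lambda y}f(z-iy)\,dy+e^{i\lambda\ell}\int_0^\infty e^{-\lambda t}f(z-i\ell+t)\,dt
\]
solves $\lambda u-u'=f$. It is the only bounded solution, since $e^{\lambda z}$ is unbounded. Thus $\|R(\lambda)\|\le(\ell+1/\Re\lambda)e^{\ell|\lambda|}$, and $\kappa(A)\le\ell$. The Main Theorem, applied to $H^\infty(\bD)$, gives $\ell\le d(G)\le\kappa(A)\le\ell$.

(iii) Take $G(z)=e^{i\theta_0}z$. Every trajectory other than the origin leaves $\bD$, and $A$ is a normal operator with spectrum $\{ne^{i\theta_0}:n=0,1,2,\dots\}$.
\end{proof}

By (i), the location of the spectrum alone does not imply that $G$ generates a flow, even for functions $G$ that are analytic across the circle.

Neither half of (M) can be omitted. For the second half, this is shown by the example in \cite[Section 3]{AC}, which consists of the restrictions to $\bD$ of the Hardy space of a larger disc. For the first half, put
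\[
H(z)=2+z+\sum_{n\ge2}4^{-n}z^{2^n},\qquad \cB=\{F\circ H: F\in H^2(\bC_+)\},
\]
where $\bC_+$ is the right half-plane and $\cB$ has the transferred norm. Then $H(\bD)$ is a bounded subset of $\bC_+$, and $|H'-1|\le1/2$. By Hadamard's gap theorem, the unit circle is the natural boundary of $H$. Since $H+1$ is a quotient of two functions in $\cB$, the second half of (M) holds for every $f_0\ne0$. The translations $F\mapsto F(\cdot+t)$ induce a $C_0$-semigroup on $\cB$ with generator $f\mapsto f'/H'$. But $1/H'$ generates no flow in $\bD$, because a flow would satisfy $H\circ\phi_t=H+t$, and $H$ is bounded.

The Main Theorem needs no regularity of the boundary. In Theorem~\ref{thm-scv}, by contrast, the condition on the boundary cannot be dropped. Consider the Hartogs triangle $\Om=\{|z_2|<|z_1|<1\}$ and the space
\[
\cB=\{F(z_1,z_2/z_1): F\in H^2(\bD^2)\},
\]
which contains $H^\infty(\Om)$. Suppose that all functions in $\cB$ extend to a ball $D$ from a nonempty open subset of $D\cap\Om$. Then so do $z_2/z_1$, $(a-z_1)^{-1}$ and $(a-z_2/z_1)^{-1}$ for every $|a|>1$. This forces $z_1\ne0$, $|z_1|<1$ and $|z_2/z_1|<1$ on $D$. So $\Om$ is the domain of existence of $\cB$. The operators
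\[
F(u,v)\mapsto F\big(\tfrac12+e^{-t}(u-\tfrac12),\,v\big)
\]
induce a $C_0$-semigroup on $\cB$, whose generator is a realization of
\[
\big(\tfrac12-z_1\big)\Big(\frac\pt{\pt z_1}+\frac{z_2}{z_1}\,\frac\pt{\pt z_2}\Big).
\]
Yet the trajectory starting at $(-\frac12,0)$ reaches the boundary point $(0,0)$ at time $\log2$.

Finally, the proof of Lemma~\ref{lem-cont} uses the resolvent in whole sectors. By Proposition~\ref{prop-sharp}(iii), this is unavoidable if one wants a flow in positive time. We do not know whether less is needed when the direction of time is left free.

\begin{Question}
Let $Af=Gf'$ have maximal domain in $H^2$. Suppose that $\rho(A)$ contains a vertical line, and that $\|R(\lambda)\|\le e^{o(|\lambda|)}$ along it. Must $G$ or $-G$ generate a holomorphic flow in $\bD$?
\end{Question}

\end{document}
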